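# ON SMALLEST TRIANGLES: SHARP CONDITIONS AND EXACT TAILS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_1^n\le\Delta_2^n\le\dots$ be the areas of the triangles spanned by $n$ independent points with law $\mu$ in the plane. Grimmett and Janson proved that $\{n^3\Delta_i^n\}$ has a Poisson limit if $\mu$ has a bounded density with bounded line integrals. We show, for every absolutely continuous $\mu$ and every $\mu$ of finite $1$-energy, that such a limit exists if and only if the Radon transform of $\mu$ lies in $L^3$, and that otherwise $n^3\Delta_i^n\to0$. The energy exponent $1$ cannot be lowered in this dichotomy. We also determine the tail of $\Delta_1^n$ on the Heilbronn scale: $-n^{-1}\log\mathbb P(n^2\Delta_1^n>t)$ converges to the infimum of an explicit convex functional. For bounded densities of bounded support the formula holds throughout $0<t=o(\log n)$, and the order $\log n$ is best possible.

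## 1. The problem

How small is the smallest triangle spanned by $n$ random points? For uniform points in a square, Jiang, Li and Vitányi [7] showed that its area $\Delta_1^n$ has mean of order $n^{-3}$. Grimmett and Janson [5, Theorem 2.2] proved that the areas, multiplied by $n^3$, converge to a Poisson process with a constant intensity $\kappa$. They assumed (A1) that the points have a bounded density, and (A2) that its integrals along lines are bounded. They noted that their first-moment estimates need only $\kappa<\infty$, but did not extend the limit theorem that far. Their tail bound is $\mathbb P(n^3\Delta_1^n>\alpha)\le e^{-c\alpha}$ for $\alpha=O(n/\log n)$, with $c$ unspecified.

Later work treats Poisson points in convex bodies of higher dimension [16], general error bounds for processes of this type [3], and the width of a triangle in place of its area [13].

We address two questions. The first is which distributions give a Poisson limit. We find a necessary and sufficient condition within a class containing all densities and many singular measures. We also show that the resulting dichotomy is false for arbitrary measures. The counterexample is built from OpenAI's recent construction for Heilbronn's problem [15], and no other result here depends on that preprint.

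The second question is how far into the tail the exponential law persists. On the logarithmic scale it holds for areas $o(n^{-2})$. At areas of order $n^{-2}$ the points redistribute themselves, and the rate is given by a variational problem. We follow this rate up to areas $o(n^{-2}\log n)$, just short of the scale of the configurations of Komlós, Pintz and Szemerédi [9].

Variational formulae for the corresponding critical regime of random subsets of finite hypergraphs were recently obtained by Jenssen, Perkins, Potukuchi and Simkin [6] and by Kwan and Pham [11]. Theorem 2.3(b) is of the same type, and we claim no priority for the general principle. Our contributions here are the geometric rate function, the weak hypothesis on $\mu$, and the passage beyond the critical regime. The proofs do not use [6] or [11].

Results are stated in Section 2. Section 3 contains the probabilistic tools and Section 4 the geometric ones. These are combined in Section 5, and the counterexample is in Section 6.

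## 2. Notation and results

Let $X_1,X_2,\dots$ be independent with law $\mu$ on $\mathbb R^2$. Write $\Delta(x,y,z)$ for the area of a triangle, and $S_\beta=\{(x,y,z):\Delta(x,y,z)\le\beta\}$. The ordered areas determined by $X_1,\dots,X_n$ are $\Delta_1^n\le\Delta_2^n\le\dots$.

Put $e_\theta=(\cos\theta,\sin\theta)$. The lines $L=\{x:x\cdot e_\theta=r\}$, with $r\in\mathbb R$ and $0\le\theta<\pi$, carry the measure $dL=dr\,d\theta$. The *Radon transform* $R\nu(r,\theta)$ of a finite measure $\nu$ is the density at $r$ of its image under $x\mapsto x\cdot e_\theta$, provided this density exists for almost every $\theta$. Define
$$\kappa(\nu)=\frac23\int(R\nu)^3\,dL,$$
with $\kappa(\nu)=\infty$ if $R\nu$ does not exist. By duality,
$$\big(\tfrac32\kappa(\nu)\big)^{1/3}=\sup_\psi\int\!\!\int_0^\pi\psi(x\cdot e_\theta,\theta)\,d\theta\,d\nu(x),$$
over continuous compactly supported $\psi\ge0$ with $\|\psi\|_{3/2}\le1$. Thus $\kappa$ is convex, increasing and weakly lower semicontinuous.

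Let $I_s(\nu)=\iint|x-y|^{-s}\,d\nu\,d\nu$. We use two conditions.

(B1) *$\mu$ is absolutely continuous with respect to a finite measure $\sigma_0$ with $I_1(\sigma_0)<\infty$.*

(B2) *$\mu$ has a bounded density and bounded support.*

Every measure with a density satisfies (B1), with $\sigma_0$ Gaussian. By the first theorem, so does every measure with $\kappa(\mu)<\infty$.

**Theorem 2.1.** *Suppose that $\kappa=\kappa(\mu)<\infty$. Then $I_1(\mu)<\infty$, and*
$$D(x,y)=\sup_{\beta>0}\beta^{-1}\mu\{z:\Delta(x,y,z)\le\beta\}$$
*is $\mu^2$-integrable. Moreover $\Delta(X_1,X_2,X_3)$ has a density $p$, and $\beta^{-1}\int_0^\beta|p(s)-6\kappa|\,ds\to0$ as $\beta\downarrow0$.*

**Theorem 2.2.** *Assume* (B1)*, and let $\kappa=\kappa(\mu)$.*

(a) *If $\kappa<\infty$, then $\{n^3\Delta_i^n:i\ge1\}$ converges to a Poisson process of intensity $\kappa$, in total variation on every bounded interval.*

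(b) *If $\kappa=\infty$, then $n^3\Delta_i^n\to0$ in probability for every $i$.*

(c) *If $\kappa<\infty$, then all positive moments of $n^3\Delta_1^n$ converge to those of the exponential law with parameter $\kappa$ if and only if $\mathbb E[(\Delta_1^m)^\delta]<\infty$ for some $m\ge3$ and $\delta>0$.*

Since $R$ maps $L^{3/2}$ into $L^3$ [14], part (a) covers every density in $L^{3/2}$. In particular (A1) alone suffices. So does (A2) alone, because $\int R\mu\,dL=\pi$. For the density proportional to $|x|^{-a}$ on the unit disc, with $1<a<2$, we have $R\mu\asymp|r|^{1-a}$ near $r=0$. The Poisson limit then holds exactly when $a<4/3$.

For the tail, let $H$ denote relative entropy, and set
$$\Phi(t)=\inf_\nu\{H(\nu|\mu)+t\kappa(\nu)\},\qquad \kappa_*=\inf\{\kappa(\nu):H(\nu|\mu)<\infty\},$$
where $\nu$ ranges over probability measures.

**Theorem 2.3.** *Assume* (B1)*. Let $t_n>0$ and $W_n=-\log\mathbb P(n^2\Delta_1^n>t_n)$. The following limits hold in $(0,\infty]$.*

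(a) *If $t_n\to0$, then $W_n/(nt_n)\to\kappa(\mu)$.*

(b) *If $t_n\to t\in(0,\infty)$, then $W_n/n\to\Phi(t)$. When $\Phi(t)<\infty$, the infimum is attained at a unique $\nu_t$. Conditionally on $n^2\Delta_1^n>t_n$, the empirical measure of the points then converges weakly in probability to $\nu_t$.*

(c) *If* (B2) *holds, $t_n\to\infty$ and $t_n=o(\log n)$, then $W_n/(nt_n)\to\kappa_*$.*

The function $\Phi$ is concave, and it is finite whenever $\mu$ has a density. The ratio $\Phi(t)/t$ tends to $\kappa(\mu)$ at $0$, by lower semicontinuity, and to $\kappa_*$ at $\infty$. Under (B2), Hölder's inequality gives $\kappa_*>0$, and the three parts combine into
$$\mathbb P(n^2\Delta_1^n>t_n)=\exp\{-(1+o(1))\,n\Phi(t_n)\}\quad\text{whenever }0<t_n=o(\log n).\tag{2.1}$$

For example, the uniform measure on the unit disc has $\kappa=2/\pi$. Any density on $[-1,1]$ has cube integral at least $1/4$, so $\kappa_*\ge\pi/6$. Equality is attained by the density $(2\pi)^{-1}(1-|x|^2)^{-1/2}$, whose projections are uniform. Hence
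$$-\log\mathbb P(n^3\Delta_1^n>\alpha)\sim\begin{cases}2\alpha/\pi&\text{if }\alpha=o(n),\\ \pi\alpha/6&\text{if }\alpha/n\to\infty\text{ and }\alpha=o(n\log n).\end{cases}$$

The range in (2.1) has the right order. Let $\mu$ be uniform on the unit square, and suppose that some configuration has all areas above $2\beta$. Moving each point by at most $\beta/3$ keeps all areas above $\beta$, so $\mathbb P(\Delta_1^n>\beta)\ge(\pi\beta^2/36)^n$. Therefore (2.1) cannot hold at both $A\log n$ and $2A\log n$ when $A>4/\kappa_*$. We do not determine the rate for $t_n$ of order $\log n$.

Finally, (B1) cannot be dropped, nor its exponent reduced.

**Theorem 2.4.** *There is a probability measure $\mu$ on the unit square, with $I_s(\mu)<\infty$ for every $0<s<1$, such that $n^3\Delta_1^n\to\infty$ in probability along a subsequence.*

This measure satisfies neither alternative of Theorem 2.2(a),(b).

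## 3. Generalities

A *triple system* is a Borel set $K\subseteq(\mathbb R^2)^3$ invariant under permutations. It has *$\mu$-codegree at most $b$* if $\mu\{z:(x,y,z)\in K\}\le b$ for all $x,y$. Write $K(y)=\{(x,z):(x,y,z)\in K\}$.

The following is a special case of [3, Theorem 3.1].

**Theorem 3.1.** *Let $K$ have $\mu$-codegree at most $b$. Consider the point process of the values $n^3\Delta(X_i,X_j,X_k)$, for $i<j<k\le n$ with $(X_i,X_j,X_k)\in K$. Its total-variation distance from the Poisson process with the same intensity measure is at most $cn^5b^2$, where $c$ is absolute.*

We use the standard properties of relative entropy (see [4]): the chain rule, convexity, compactness of level sets, and Pinsker's inequality. We also use
$$P'(E)\log(1/P(E))\le H(P'|P)+\log2,\tag{3.1}$$
in which $\log2$ may be omitted if $P'(E)=1$.

Let $W=-\log\mathbb P(\Delta_1^n>\beta)$. Our lower bound on $W$ comes from successive conditioning, an approach used for lower tails by Kozma and Samotij [10]. Suppose that $W<\infty$, and let $\mathbb Q$ be the law of $(X_1,\dots,X_n)$ given $\Delta_1^n>\beta$. For $0\le j<n$, let $\nu_j=g_j\mu$ be the $\mathbb Q$-conditional law of $X_{j+1}$ given $X_1,\dots,X_j$. Put $h_j=\mathbb E_{\mathbb Q}H(\nu_j|\mu)$.

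**Theorem 3.2.** *We have $h_j\le W/(n-j)$. If $K\subseteq S_\beta$ has $\mu$-codegree at most $b$, then for $G\ge1$ and $1\le m\le n-2$,*
$$W\ge(n-m)h_m+\sum_{j=m}^{n-2}j(n-1-j)\,\mathbb E_{\mathbb Q}\int_K(g_{j-1}\wedge G)^{\otimes3}d\mu^3-G^3n^4b^2-Gn^2b\sqrt W.$$

*Proof.* All expectations are under $\mathbb Q$, which is exchangeable. The chain rule gives $W=\sum_jh_j$. Given $X_1,\dots,X_j$, both $X_{j+1}$ and $X_{j+2}$ have law $\nu_j$. Hence
$$\iota_j:=h_{j+1}-h_j=\mathbb EH(\nu_{j+1}|\nu_j)\ge0$$
is the mean entropy of their conditional joint law relative to $\nu_j^2$. The first assertion follows, as does
$$W\ge(n-m)h_m+\sum_{j=m}^{n-2}(n-1-j)\iota_j,\qquad 0\le m\le n-2.\tag{3.2}$$

That joint law gives no mass to $B_j=\bigcup_{i\le j}K(X_i)$. By (3.1),
$$\iota_j\ge\mathbb E\,\nu_j^2(B_j)\ge j\,\mathbb E\,\nu_j^2\big(K(X_j)\setminus B_{j-1}\big).$$
The second inequality counts the pairs lying in exactly one $K(X_i)$, and uses the symmetry of $\nu_j$ in $X_1,\dots,X_j$.

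Put $\bar g_j=g_j\wedge G$. By the codegree bound,
$$\nu_j^2\big(K(X_j)\setminus B_{j-1}\big)\ge\int_{K(X_j)\setminus B_{j-1}}\bar g_{j-1}^{\otimes2}\,d\mu^2-2Gb\|g_j-g_{j-1}\|_{L^1(\mu)}.$$
Average over $X_j$, whose conditional density is at least $\bar g_{j-1}$. Since $\mu^2(B_{j-1})\le jb$, Pinsker's inequality gives
$$\iota_j\ge j\Big(\mathbb E\int_K\bar g_{j-1}^{\otimes3}\,d\mu^3-G^3jb^2-2Gb\sqrt{2\iota_{j-1}}\Big).$$
Insert this into (3.2). We have $\sum_jj^2(n-1-j)\le n^4/12$, and $\sum_j(n-1-j)\iota_{j-1}\le W$ by (3.2) with $m=0$. The Cauchy–Schwarz inequality completes the proof. $\square$

For an upper bound on $W$ we choose points one at a time, reweighting the available region so that each location keeps its mean weight. This device goes back to Johansson's work on graph colouring [8].

**Theorem 3.3.** *Fix $\lambda>0$ and a probability measure $\nu\ll\mu$ with $\log(d\nu/d\mu)$ bounded $\nu$-almost everywhere. Let $\beta=t/n^2$, where $t=t_n$ is bounded away from $0$. Suppose that $G=G_n\in(1,n^{1/100}]$ and triple systems $K=K_n\subseteq S_\beta$ of $\nu$-codegree at most $b=n^{1/10}\beta$ satisfy*
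$$t=o(\log G),\qquad\nu^3(K)\le(6\lambda+o(1))\beta,\qquad\nu^3(S_\beta\setminus K)=o(n^{-2}G^{-3}).$$
*Then $W\le(1+o(1))\,n\,(H(\nu|\mu)+t\lambda)$.*

*Proof.* Fix $\epsilon>0$ and let $n'=\lceil(1+\epsilon)n\rceil$. We construct points $Y_1,\dots,Y_{n'}$ and weight functions $\gamma_j$, starting from $\gamma_0=1$. Densities and integrals refer to $\nu$, and $\mathcal F_j$ is the history after $j$ steps.

Put $m_j=\int\gamma_j$. Choose a *genuine* point $Y_{j+1}$ with sub-probability density $\gamma_j/\max(1,m_j)$. With the remaining probability $(1-m_j)_+$, choose a *dummy* point with law $\nu$. The total conditional density $q_j$ satisfies
$$q_j\le\gamma_j+(1-m_j)_+\le2G.$$
Let $N_{j+1}$ be the set of $z$ such that $(Y_i,Y_{j+1},z)\in K$ for some $i\le j$, with $Y_i$ and $Y_{j+1}$ both genuine. Define
$$p_j(z)=\mathbb P(z\in N_{j+1}\mid\mathcal F_j),\qquad\tilde\gamma_{j+1}=\frac{\gamma_j1_{N_{j+1}^c}}{1-p_j},\qquad\gamma_{j+1}=\tilde\gamma_{j+1}\wedge G.$$
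Then $\nu(N_{j+1})\le n'b$ and $p_j\le n'Gb=o(1)$. The weights take values in $\{0\}\cup[1,G]$. Almost surely no three genuine points form a triple of $K$.

We first show that, uniformly in $j$,
$$\mathbb E\int\gamma_jp_j\le\sum_{i\le j}Z_{ij}\le(6\lambda+o(1))j\beta,\quad\text{where }Z_{ij}=\mathbb E\Big[1_{\{Y_i\text{ genuine}\}}\int_{K(Y_i)}\gamma_j^{\otimes2}\Big].\tag{3.3}$$
The first inequality is a union bound. For two or three points $z_a$, Bonferroni's inequality and $1-\sum p_j(z_a)\le\prod(1-p_j(z_a))$ give
$$\mathbb E\Big[\prod_a\gamma_{j+1}(z_a)\Bigm|\mathcal F_j\Big]\le\prod_a\gamma_j(z_a)+2G^3\sum_{a<a'}\mathbb P(z_a,z_{a'}\in N_{j+1}\mid\mathcal F_j).\tag{3.4}$$
Thus $\mathbb E\int_K\gamma_j^{\otimes3}$ increases by at most $6G^3b(n'b)^2$ per step. Also $Z_{ii}\le(1+o(1))\mathbb E\int_K\gamma_{i-1}^{\otimes3}$.

For $j\ge i$, let $U,V$ be further independent points with law $\nu$. By (3.4),
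$$Z_{i,j+1}-Z_{ij}\le2G^3\sum_{k,l\le j}\mathbb P\big((Y_i,U,V),\ (Y_k,Y_{j+1},U),\ (Y_l,Y_{j+1},V)\in K\big).$$
The distinct $Y$'s in each term have joint density at most $(2G)^4$. Unless $k=l=i$, the three constraints can be removed in turn, each by integrating a variable that occurs in no other remaining constraint. Such a term is at most $(2G)^4b^3$. The term $k=l=i$ is at most $(2G)^4b^2$. The errors over all steps total $O(G^7(n^3b^3+nb^2))=o(\beta)$, which proves (3.3).

Next we estimate the entropy. Let $\phi(s)=s\log s$ and $\ell_j=\int(\tilde\gamma_j-\gamma_j)$. Then $\phi(\gamma_j)\ge0$, and
$$\mathbb E[\phi(\tilde\gamma_{j+1})\mid\mathcal F_j]=\phi(\gamma_j)-\gamma_j\log(1-p_j),\qquad\phi(\tilde\gamma_j)\ge\phi(\gamma_j)+(\tilde\gamma_j-\gamma_j)\log G.$$
Summing and using (3.3), we get
$$\mathbb E\int\phi(\gamma_j)+\log G\sum_{i\le j}\mathbb E\ell_i\le(3\lambda+o(1))j^2\beta.\tag{3.5}$$
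In particular $\sum_i\mathbb E\ell_i=O(t/\log G)=o(1)$. The process $m_j+\sum_{i\le j}\ell_i$ is a martingale starting at $1$, with variance at most $n'(2Gn'b)^2=o(1)$. Hence $\mathbb E(1-m_j)_+=o(1)$ uniformly in $j$. Since $\mathbb E\gamma_j\le1$ pointwise, the law of each $Y_j$ is within $o(1)$ of $\nu$ in total variation.

Furthermore $\int\phi(q_j)\le\int\phi(\gamma_j)+(1-m_j)_+$. For $m_j\ge1$ this follows from $\phi(\gamma_j)\ge0$. For $m_j<1$ it follows from convexity and $\phi'(s)\le s$. By the chain rule and (3.5), the law $P'$ of $(Y_1,\dots,Y_{n'})$ satisfies
$$H(P'|\mu^{n'})\le n'\big(H(\nu|\mu)+o(1)\big)+(\lambda+o(1))n'^3\beta.$$

Finally, delete all dummies, and one point from each triple in $S_\beta\setminus K$. The expected number of deletions is $o(n)$. Let $E$ be the event that some $n$ of the $n'$ points span no triple of $S_\beta$. Then $P'(E)\to1$, whereas $\mu^{n'}(E)\le\binom{n'}ne^{-W}$. By (3.1),
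$$W\le\log\binom{n'}n+(1+o(1))\big(H(P'|\mu^{n'})+\log2\big).$$
Let $n\to\infty$ and then $\epsilon\downarrow0$. $\square$

## 4. Measures of finite energy

Let $L_{xy}$ be the line through $x\ne y$, and put $R_\epsilon\sigma(L)=(2\epsilon)^{-1}\sigma\{z:\operatorname{dist}(z,L)\le\epsilon\}$. For any finite signed measure $\sigma$,
$$\sigma\{z:\Delta(x,y,z)\le\beta\}=\frac{4\beta}{|x-y|}R_{2\beta/|x-y|}\sigma(L_{xy}).\tag{4.1}$$
When $R\sigma$ exists, $R_\epsilon\sigma$ is its average over $[r-\epsilon,r+\epsilon]$. Then, almost everywhere, $R_\epsilon\sigma\to R\sigma$ and $|R_\epsilon\sigma|\le MR\sigma$. Here $M$ is the Hardy–Littlewood maximal operator in $r$, which is bounded on $L^2$ and $L^3$ [17].

The next lemma extends [5, Lemma 5.1] to singular measures. Identities of this kind are standard in projection theory [12].

**Lemma 4.1.** *A finite measure $\sigma$ has $I_1(\sigma)<\infty$ if and only if $R\sigma$ exists and lies in $L^2$. In that case, for bounded Borel $u,v,\psi$,*
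$$\iint\frac{u(x)v(y)\psi(L_{xy})}{|x-y|}\,d\sigma\,d\sigma=\int\psi\,R(u\sigma)R(v\sigma)\,dL.\tag{4.2}$$

*Proof.* The lines within distance $\epsilon$ of both $x$ and $y$ have measure $\int_0^\pi(2\epsilon-|x-y||\cos\theta|)_+\,d\theta$. After division by $4\epsilon^2$, this is at most $\pi/(2|x-y|)$ and tends to $|x-y|^{-1}\in(0,\infty]$. By Fubini's theorem and Fatou's lemma, $I_1(\sigma)$ is finite exactly when $\|R_\epsilon\sigma\|_2$ stays bounded, that is, when $R\sigma\in L^2$.

For continuous $\psi$, let $\epsilon\to0$ in $\int\psi R_\epsilon(u\sigma)R_\epsilon(v\sigma)\,dL$. Dominated convergence gives the left side of (4.2), and $L^2$ convergence gives the right side. Both sides define finite signed measures on lines, so the identity extends to Borel $\psi$. $\square$

For $u,v\ge0$, the identity extends to unbounded $\psi\ge0$. It also shows that a property of almost every line holds for $L_{xy}$ for $\sigma^2$-almost every $(x,y)$.

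The next two lemmas show that the fine structure of a density cannot reduce its proportion of small triangles. They rest on the smoothing property of $R$, which also underlies the high–low method for Heilbronn's problem (see [2]).

**Lemma 4.2.** *Assume* (B1)*. There are triple systems $K(\beta,C)\subseteq S_\beta$, of $\mu$-codegree at most $C^2\beta$, with the following property. Suppose that $\beta_n\to0$, $C_n\to\infty$, and probability measures $g_n\mu$ converge weakly to $\nu$ with $\sup_nH(g_n\mu|\mu)<\infty$. Then*
$$\liminf_n\frac1{6\beta_n}\int_{K(\beta_n,C_n)}(g_n\wedge C_n)^{\otimes3}d\mu^3\ge\kappa(\nu).$$

*Proof.* For integers $l\ge1$, let $F_l=\{|x|\le l,\ d\mu/d\sigma_0\le l\}$. Let $K_l(\beta,C)$ consist of the triples in $S_\beta\cap F_l^3$ each of whose pairs $(x,y)$ satisfies
$$\mu\{w\in F_l:\Delta(x,y,w)\le\beta\}\le C\beta.$$
Set $K(\beta,C)=\bigcup_{l\le C}K_l(\beta,C)$. The codegree bound is immediate.

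Pass to a subsequence attaining the lower limit along which, for every $l$, the functions $(g_n\wedge l)1_{F_l}$ have a weak* limit $u^l$ in $L^\infty(\mu)$. The entropy bound makes the $g_n$ uniformly integrable. Hence $u^l\mu\uparrow\nu$, and so $\kappa(u^l\mu)\uparrow\kappa(\nu)$. It suffices to obtain the lower bound $\kappa(u^l\mu)$ for each $l$.

Fix $l$ and $a>0$. Write $\sigma=\mu|_{F_l}$, $f=R\sigma$, $u_n=g_n\wedge l$ and $u=u^l$. Note that $I_1(\sigma)<\infty$. Put
$$\Gamma=\{L:\sup_\epsilon R_\epsilon\sigma(L)\le a\},\qquad J_n=\{(x,y,z)\in S_{\beta_n}\cap F_l^3:x\ne y,\ L_{xy}\in\Gamma\}.$$
We claim that
$$\beta_n^{-1}\int_{J_n}u_n^{\otimes3}\,d\sigma^3\to4\int_\Gamma R(u\sigma)^3\,dL.\tag{4.3}$$
The functions $(u_n-u)^{\otimes2}$ tend weak* to $0$ in $L^\infty(\sigma^2)$, and $|x-y|^{-1}$ is integrable. So (4.2) gives $\|R((u_n-u)\sigma)\|_2\to0$. By (4.1) and (4.2), replacing $u_n(z)$ by $u(z)$ changes the left side of (4.3) by at most
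$$4l^2\int_\Gamma f^2\,MR((u_n-u)\sigma)\,dL\le4l^2a\|f\|_2\|MR((u_n-u)\sigma)\|_2\to0.$$
By dominated convergence, in $L^1(\sigma^2)$,
$$\beta_n^{-1}\int1_{J_n}u(z)\,d\sigma(z)\to\frac{4\,(1_\Gamma R(u\sigma))(L_{xy})}{|x-y|}.\tag{4.4}$$
Since $u_n^{\otimes2}\to u^{\otimes2}$ weak*, (4.3) follows from (4.2).

It remains to prove that $\sigma^3(J_n\setminus K_l(\beta_n,C_n))=o(\beta_n)$, for we may then let $a\to\infty$. Put $e(\delta)=\iint_{|x-y|\le\delta}|x-y|^{-1}d\sigma^2$, which tends to $0$ with $\delta$. The triples of $J_n$ with $|x-y|<\delta$ have measure at most $4a\beta_ne(\delta)$.

To treat $|y-z|<\delta$, cover $F_l$ by finitely many disjoint squares $Q$ of side $\delta$, and let $Q^*$ be the concentric square of side $3\delta$. Apply (4.4) with $1_{Q^*}$ in place of $u$. The measure of these triples, divided by $\beta_n$, has upper limit at most
$$4\sum_Q\int_\Gamma f\,R(1_Q\sigma)R(1_{Q^*}\sigma)\,dL\le4a\,e(3\delta).$$
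The same holds for $|x-z|<\delta$.

Now take a triple of $J_n$ with all distances at least $\delta$. The linear relation among the vectors $y-x$, $z-x$, $w-x$ gives
$$|z-x|\,\Delta(x,y,w)\le|y-x|\,\Delta(x,z,w)+|w-x|\,\Delta(x,y,z).$$
So $w\in F_l$ and $\Delta(x,z,w)\le\beta_n$ imply $\Delta(x,y,w)\le4l\beta_n/\delta$. By (4.1), such $w$ have measure at most $16al\beta_n/\delta^2$. The pair $(y,z)$ is treated likewise, and the pair $(x,y)$ directly by (4.1). The triple therefore lies in $K_l(\beta_n,C_n)$ once $n$ is large. Let $\delta\downarrow0$. $\square$

**Lemma 4.3.** *Fix a disc, and let $0<\beta\le\rho^4\le1$. Let $K$ consist of the triples of $S_\beta$ in the disc with all distances at least $\rho$. Then $K$ has Lebesgue codegree $O(\beta/\rho)$. Uniformly over $0\le u\le1$ supported in the disc,*
$$\frac1{6\beta}\int_Ku^{\otimes3}\,dx\,dy\,dz=\kappa(u\,dx)+O(\rho).$$

*Proof.* The codegree bound follows from (4.1). Put $f=Ru=O(1)$. Pairs at distance below $\rho$ contribute $O(\rho)$ both to $\beta^{-1}\int_{S_\beta}u^{\otimes3}$ and to
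$$6\kappa(u\,dx)=4\iint\frac{u(x)u(y)f(L_{xy})}{|x-y|}\,dx\,dy.$$
By (4.1) and (4.2), it is enough to show that $\int f^2\sup_{\epsilon\le2\rho^3}|R_\epsilon u-f|\,dL=O(\rho)$.

The function $f_0=R_{\rho^2}u$ is Lipschitz in $r$ with constant $O(\rho^{-2})$. The supremum is therefore at most $2M(f-f_0)+O(\rho)$. The Fourier transform of $f(\cdot,\theta)$ is $\hat u(se_\theta)$, and $|1-(\sin v)/v|^2=O(|v|)$. By Plancherel's theorem,
$$\|f-f_0\|_2^2=O(\rho^2)\iint|\hat u(se_\theta)|^2|s|\,ds\,d\theta=O(\rho^2).$$
The maximal inequality finishes the proof. $\square$

## 5. Proofs of Theorems 2.1, 2.2 and 2.3

*Proof of Theorem 2.1.* We use the maximal function, as suggested at the end of [5, Section 5]. Since $f=R\mu$ lies in $L^1\cap L^3\subseteq L^2$, Lemma 4.1 gives $I_1(\mu)<\infty$. By (4.1) and (4.2),
$$\int D\,d\mu^2\le4\int f^2Mf\,dL<\infty.$$
Condition on $X_1=x$ and $X_2=y$. Let $d=|x-y|$, and let $L_{xy}$ have coordinates $(r,\theta)$. The area has conditional density
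$$\frac2d\big(f(r+2s/d,\theta)+f(r-2s/d,\theta)\big),\qquad s>0.$$
Its mean absolute deviation from $4f(L_{xy})/d$ over $[0,\beta]$ is at most $2D(x,y)$, and tends to $0$ at Lebesgue points of $f(\cdot,\theta)$. By (4.2), $4f(L_{xy})/d$ has expectation $6\kappa$. Apply dominated convergence. $\square$

When $\kappa(\mu)<\infty$, let $K'_\beta$ consist of the triples of $S_\beta$ all of whose pairs have $D\le n^{1/10}$. Its codegree is at most $n^{1/10}\beta$, and
$$\mu^3(S_\beta\setminus K'_\beta)\le\eta_n\beta,\qquad\eta_n=3\int_{D>n^{1/10}}D\,d\mu^2\to0.\tag{5.1}$$
Under (B2) we have $D=O(|x-y|^{-1})$, so $\eta_n=O(n^{-1/10})$.

*Proof of Theorem 2.2.* Fix $\alpha>0$ and put $\beta=\alpha n^{-3}$.

For (a), apply Theorem 3.1 to $K'_\beta$. The error tends to $0$, and by (5.1) so does the expected number of omitted triples. The full process has intensity $\binom n3n^{-3}p(s/n^3)$, which tends to $\kappa$ in $L^1[0,\alpha]$ by Theorem 2.1.

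For (b), apply Theorem 3.1 to $K=K(\beta,n^{1/10})$. The error again tends to $0$. The mean $\binom n3\mu^3(K)$ tends to infinity, by Lemma 4.2 with $g_n=1$.

In (c), necessity is clear. For sufficiency, use (a) to choose $a$ with $\mathbb P(j^3\Delta_1^j>a)\le\frac12$ for all $j\ge3$. For $a\le\alpha\le an^3/27$, split the sample into blocks of size $j=\lceil n(a/\alpha)^{1/3}\rceil$. This gives
$$\mathbb P(n^3\Delta_1^n>\alpha)\le2^{-\lfloor n/j\rfloor}\le2^{1-(\alpha/a)^{1/3}/2}.$$
For the remaining range and any $s>0$, the Cauchy–Schwarz inequality gives
$$\mathbb E\big[(n^3\Delta_1^n)^s;\ \Delta_1^n>a/27\big]\le n^{3s}\,2^{-\lfloor n/3\rfloor/2}\,\big(\mathbb E[(\Delta_1^n)^{2s}]\big)^{1/2}.$$
The last expectation decreases with $n$. It is finite for $n=km$ with $k\delta\ge2s$, because $\Delta_1^{km}$ is at most the geometric mean of $k$ independent copies of $\Delta_1^m$. Every moment of $n^3\Delta_1^n$ is thus eventually bounded, and (c) follows by uniform integrability. $\square$

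*Proof of Theorem 2.3.* Put $\beta=t_n/n^2$ and $\alpha=nt_n$.

*Upper bounds on $W_n$.* In (a) we may assume $\kappa<\infty$. Each event $\{\Delta(X_i,X_j,X_k)\le\beta\}$ has probability $p\sim6\kappa\beta=o(n^{-2})$, and these events have a dependency graph of degree $O(n^2)$. For fixed $\epsilon>0$ and large $n$, the Lovász local lemma [1, Lemma 5.1.1] gives $e^{-W_n}\ge(1-(1+\epsilon)p)^{\binom n3}$. Hence $\limsup W_n/\alpha\le\kappa$.

In (b) and (c), take $\nu$ with $H(\nu|\mu)$ and $\kappa(\nu)$ finite. Conditioning $\nu$ on $\{1/l\le d\nu/d\mu\le l\}$ changes both quantities arbitrarily little when $l$ is large. We may thus assume that $\log(d\nu/d\mu)$ is bounded $\nu$-almost everywhere.

Apply Theorem 3.3 with $\lambda=\kappa(\nu)$, with the system $K'_\beta$ formed from $\nu$, and with $G=\min(n^{1/100},\eta_n^{-1/4})$. Its hypotheses reduce to $t_n=o(\log G)$ and $G^3\eta_nt_n\to0$. These hold for bounded $t_n$. They also hold in (c), where $\nu$ satisfies (B2) and so $\eta_n=O(n^{-1/10})$. Optimizing over $\nu$ gives the required upper bounds.

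*Lower bounds on $W_n$.* Pass to a subsequence along which $W_n/\alpha$ tends to its lower limit, which we may assume finite. Apply Theorem 3.2 with $m=\lceil\sqrt n\rceil$.

In (a) and (b), take $G=n^{1/10}$ and $K=K(\beta,G)$. In (c), take $G=n^{1/20}$ and the system of Lemma 4.3 with $\rho=n^{-1/5}$, for a disc containing the support of $\mu$. In all cases $b=O(n^{1/5}\beta)$, and both error terms are $o(\alpha)$.

Let $J$ be an independent index with $\mathbb P(J=j-1)$ proportional to $j(n-1-j)$ for $m\le j\le n-2$. These weights sum to $(1+o(1))n^3/6$. With expectations over $\mathbb Q$ and $J$, we obtain
$$\frac{W_n}\alpha\ge(1-o(1))\,\mathbb E\Big[\frac{H(\nu_m|\mu)}{t_n}+\frac1{6\beta}\int_K(g_J\wedge G)^{\otimes3}d\mu^3\Big]-o(1).\tag{5.2}$$
The bound $h_j\le W_n/(n-j)$ also gives
$$\mathbb EH(\nu_m|\mu)+\mathbb EH(\nu_J|\mu)=O(t_n).\tag{5.3}$$

In (a), $H(\nu_J|\mu)\to0$ in probability, so $\nu_J\to\mu$. Along an almost surely convergent subsequence, Lemma 4.2 and Fatou's lemma give $\lim W_n/\alpha\ge\kappa(\mu)$.

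In (b), let $\varphi$ be bounded and continuous. Let $A_j$ and $A'_j$ be the averages of $\varphi(X_i)$ over $i\le j$ and over $j<i\le n$. Exchangeability gives
$$\mathbb E(A_j-A_j')^2\le2\|\varphi\|_\infty^2\Big(\frac1j+\frac1{n-j}\Big).$$
Now $\int\varphi\,d\nu_j=\mathbb E[A'_j\mid X_1,\dots,X_j]$, and the average over all $n$ points lies between $A_j$ and $A_j'$. Since $\min(J,n-J)\to\infty$ in probability, the integrals of $\varphi$ against $\nu_m$, $\nu_J$ and the empirical measure differ by $o(1)$ in probability.

By (5.3), the triple $(\nu_m,\nu_J,H(\nu_J|\mu))$ is tight. Passing to a subsequence and a Skorokhod representation, we may assume that it converges almost surely. Its first two coordinates have the same random limit $\nu$. By (5.2), Lemma 4.2 and Fatou's lemma,
$$\lim W_n/n\ge\mathbb E\big[H(\nu|\mu)+t\kappa(\nu)\big]\ge\Phi(t).$$
If $\Phi(t)<\infty$, this argument applies within any subsequence, and the matching upper bound forces $\nu$ to be a minimizer almost surely. The minimizer is unique by strict convexity of entropy. This proves the assertion about the empirical measure.

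In (c), the measure $(g_J\wedge G)\mu$ has Lebesgue density $O(G)$. By Lemma 4.3 and homogeneity,
$$\frac1{6\beta}\int_K(g_J\wedge G)^{\otimes3}d\mu^3\ge\kappa_*\Big(\int(g_J\wedge G)\,d\mu\Big)^3-O(G^3\rho),$$
and $G^3\rho\to0$. Finally,
$$\int(g_J-G)_+\,d\mu\le\frac{H(\nu_J|\mu)+1}{\log G},$$
which has mean $O(t_n/\log n)=o(1)$ by (5.3). Now (5.2) gives $\lim W_n/\alpha\ge\kappa_*$. $\square$

## 6. Proof of Theorem 2.4

Notation in this section is local, and $\ll$ means inequality up to a constant factor. We quote two results from [15].

(F1) [15, Sections 3 and 4] There is an absolute integer $k$ with the following property. For every large prime $r$ there are a prime $B\asymp r^{30}$ and a random vector $c\in(\mathbb Z/h\mathbb Z)^3$, where $h=B^k$, as follows. Let $C$ have three independent copies of $c$ as columns, and put $\tau=\lfloor B^{k-1}/2\rfloor$.

- The matrix $C$ has Smith form $\operatorname{diag}(1,d_1,d_2)$, with $d_1\mid d_2\mid h$.
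- The lattice $\Lambda\supseteq h\mathbb Z^3$ of integer vectors reducing into its row span has index $d_1d_2$.
- Its orbit under left multiplication by $\mathrm{SL}_3(\mathbb Z/h\mathbb Z)$ has size $\gg h^8/(d_1^3d_2^2)$.
- If $\mathcal E$ is the event that $\det C$ has a representative in $[-\tau,\tau]$, then $\mathbb E[d_11_{\mathcal E}]\le6r^{-41}$.

(F2) [15, Section 2] Let $\Lambda\subseteq\mathbb Z^3$ have index $I$ and contain three independent vectors of length at most $X$, where $X\ge2$. Consider $3\times3$ matrices with rows in $\Lambda$ of length at most $X$.

- The number with a given non-zero determinant is $\ll X^6I^{-2}\log^2(2X)$.
- If $y$ is primitive and $y\cdot\Lambda=g\mathbb Z$, then $\Lambda\cap y^\perp$ has covolume $I|y|/g$. Consequently the number of rank-two matrices annihilating $y$ is $\ll(X^2g/(I|y|))^3$.

Let $\rho$ be the law of $(U_1/U_3,U_2/U_3)$ for $U$ uniform on $[0,1]^2\times[1,2]$. It has a positive constant density on $(0,\frac12)^2$.

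**Lemma 6.1.** *There are finitely supported probability measures $\rho_r\to\rho$ and numbers $\beta_r\to0$ such that*
$$\rho_r^3\{(x,y,z)\in S_{\beta_r}:x,y,z\text{ distinct}\}=o(\beta_r)\tag{6.1}$$
*and, for each $0<s<1$ and all large $r$,*
$$\rho_r^2\{|x-y|\le\delta\}\ll\delta^s\qquad\text{for }\delta\ge\beta_r.\tag{6.2}$$

The construction and the strategy for (6.1), including the auxiliary prime, are those of [15]. We give the count in full because our parameters differ.

*Proof.* Choose a prime $q\in(h^{20},2h^{20}]$, and put $\omega=\lfloor q/h^2\rfloor$. For a non-square $\xi\in\mathbb F_q$, the surface $\{(x,y,x^2-\xi y^2)\}$ has no three collinear points. Some translate of it meets $\{0,\dots,\omega-1\}^3$ in a set $V$ with $|V|\ge\omega^3/q$. Thus $q^3/|V|\ll qh^6$.

Call $a\in\mathbb F_q^3$ *admissible* if $ma\notin[-3h\omega,3h\omega]^3$ modulo $q$ for all $1\le|m|\le3h$. For large $r$, at least half of all $a$ are admissible. Choose independently and uniformly an admissible $a$, a matrix $T_1\in\mathrm{SL}_3(\mathbb Z/h\mathbb Z)$ and a matrix $T_2\in\mathrm{GL}_3(\mathbb F_q)$. For $u\in\mathbb Z^3$ set
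$$w_1(u)=h^3\,\mathbb P(T_1c\equiv u\mid T_1),\qquad w_2(u)=\frac{q^3}{|V|}1\{u\bmod q\in T_2(V+a)\}.$$
The product $w_1w_2$ is at most $(hq)^3$, and has mean $1$ on each cube of side $hq$.

Let $N=(hq)^r$ and $\beta_r=\tau/(16N^3)$. Give mass $N^{-3}w_1(u)w_2(u)$ to each integer vector in the box $0\le u_1,u_2<N\le u_3<2N$. Let $\rho_r$ be the image of this measure under $u\mapsto(u_1/u_3,u_2/u_3)$. For every choice of $a,T_1,T_2$, periodicity gives $\rho_r\to\rho$. It also gives (6.2) for $\delta\ge hq/N$, since a disc of radius $\delta$ then has mass $O(\delta^2)$.

Suppose that $\beta_r\le\delta<hq/N$. If the images of $u$ and $v$ are within distance $\delta$, then $|u\times v|\ll\delta N^2$. Fix $u$, and let $g$ be the greatest common divisor of its entries. The vectors $u\times v$ lie in a plane lattice with minimal distance at least $g$ and covolume at least $gN$. Each arises from $O(g)$ vectors $v$ in the box. So there are $\ll g+\delta N^2+\delta^2N^3$ choices of $v$. The mean of $g$ over the box is $O(1)$. The probability in (6.2) is therefore $\ll(hq)^6\delta\le\delta^{1-6/(r-1)}$, as required.

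We turn to (6.1). Its triples come from matrices $A$ with pairwise non-proportional columns in the box and $|\det A|\le\tau$. Write $w_i(A)$ for the product of $w_i$ over the columns. For a lattice $\Lambda\supseteq h\mathbb Z^3$ of index $I\le h^2$, we claim that
$$\sum_A\mathbb Ew_2(A)\ll N^6I^{-2}\log^2N,\tag{6.3}$$
where the sum is over such $A$ with rows in $\Lambda$ and a prescribed determinant.

Without the admissibility condition, $v\mapsto T_2(v+a)$ would be a uniform affine bijection, and that condition at most doubles probabilities. Hence $\mathbb Ew_2(A)$ is $O(1)$, $O(qh^6)$ or $O(q^2h^{12})$ according as $A$ has three, two or one distinct columns modulo $q$. Since $\tau<q$, (F2) proves (6.3) for non-zero determinants.

If $\det A=0$, then $A$ has rank two and a primitive null vector $y$. This vector has no zero entry, and $|y|\ll N^2$. There are three cases.

*Three distinct columns modulo $q$.* If $w_2(A)\ne0$, the columns reduce to $T_2(v_i+a)$ with affinely independent $v_i\in V$, and
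$$\sum y_iv_i+\Big(\sum y_i\Big)a\equiv0\pmod q.$$
Affine independence gives $\sum y_i\ne0$, and admissibility then forces $|y|>h$. The number $g$ in (F2) is one of the $k+1$ divisors of $h$. For given $g$, the vector $y$ lies in $\mathbb Z^3\cap g\Lambda^*$, where $\Lambda^*$ is the dual lattice. This lattice contains $h\mathbb Z^3$ and has index at least $g^3/I$. Thus $\sum_y|y|^{-3}\ll Ig^{-3}\log N$, and by (F2) the contribution is $\ll N^6I^{-2}\log N$.

*Two distinct columns.* Say the first two are congruent. Apply (F2) to the lattice $\{v:v_1\equiv v_2\bmod q\}$, of index $q$. Vectors $y$ with $g=1$ account for $\ll N^6q^{-3}\log N$ matrices. If $g=q$, then $y_3\equiv y_1+y_2\equiv0$, and $|y|\ge q$ because $y_3\ne0$. These vectors account for $\ll N^6q^{-2}\log N$ matrices. The weighted contribution is $\ll N^6h^6q^{-1}\log N$.

*One distinct column.* Apply (F2) to $\{v:v_1\equiv v_2\equiv v_3\bmod q\}$, of index $q^2$, for which $g\le q$. There are $\ll N^6q^{-3}\log N$ matrices, contributing $\ll N^6h^{12}q^{-1}\log N$.

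Since $h^{12}/q\le I^{-2}$, this proves (6.3).

By the orbit bound in (F1),
$$\mathbb Ew_1(A)=h^9\,\mathbb P(T_1C\equiv A)\ll h\,\mathbb E\big[d_1^3d_2^2\,1\{\text{rows of }A\text{ lie in }\Lambda,\ \det A\equiv\det C\}\big].$$
Given $C$, at most one value of $\det A\in[-\tau,\tau]$ is possible, and none is possible outside $\mathcal E$. By (6.3), the expectation of the left side of (6.1) is
$$\ll hN^{-3}\log^2N\;\mathbb E[d_11_{\mathcal E}]\ll\beta_r\,r^{30}(r\log r)^2\,r^{-41}=o(\beta_r).$$
Choose $a,T_1,T_2$ for which it is at most its expectation. $\square$

*Proof of Theorem 2.4.* Let $\mathcal M$ be the set of probability measures having a continuous density with compact support in $(0,\frac12)^2$. Any $\mu_0\in\mathcal M$ equals $\varphi\rho$ for a continuous $\varphi$. Normalize $\varphi\rho_r$, and convolve it with a fixed smooth bump scaled to radius $\beta_r/10$. For large $r$ this gives measures $\mu'_r\in\mathcal M$ converging weakly to $\mu_0$.

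By (6.1), and (6.2) with $s>2/3$, we may choose $n=n_r$ with $n^3\beta_r\to\infty$ so slowly that
$$n^2\rho_r^2\{x=y\}+n^3\rho_r^3\{(x,y,z)\in S_{\beta_r}:x,y,z\text{ distinct}\}\to0.$$
The function $\varphi$ is bounded, and smoothing changes each area by less than $\beta_r/2$. Hence $n^3\Delta_1^n\to\infty$ in probability under $\mu_r'$.

The bound (6.2) holds for $\mu_r'$ at every $\delta>0$, because smoothing contributes a factor $O((\delta/\beta_r)^2)$ when $\delta<\beta_r$. Using it with an exponent larger than $s$ shows that $|x-y|^{-s}$ is uniformly integrable. Thus $I_s(\mu_r')\to I_s(\mu_0)$ for each $0<s<1$.

The set
$$O_j=\{\mu:\ \mu^n(n^3\Delta_1^n>j)>1-1/j\text{ for some }n\ge j\}$$
is weakly open. By the approximation just proved, we may successively choose $\mu_j\in\mathcal M$ and closed Prokhorov balls $U_j$ centred at $\mu_j$, of positive radius at most $2^{-j}$, such that
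$$U_j\subseteq O_j\cap U_{j-1},\qquad I_{1-1/i}(\mu_j)\le I_{1-1/i}(\mu_{j-1})+2^{-j}\quad(2\le i\le j).$$
The limit $\mu$ of the $\mu_j$ lies in every $O_j$. By lower semicontinuity, $I_{1-1/i}(\mu)\le I_{1-1/i}(\mu_i)+1<\infty$ for every $i\ge2$. $\square$
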